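# Large-domain limit of the bifurcation structure of a Langmuir-Blodgett transfer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the driven Cahn-Hilliard model of Langmuir-Blodgett transfer on domains of large length $L$. Computations for $L\le100$ suggested that its snaking branch of steady states keeps acquiring stripes and folds, in step with new Hopf bifurcations. We prove that the two processes decouple. The stripes stay within a bounded distance of the bath, and for an open dense set of meniscus profiles the number of folds is bounded independently of $L$. In contrast, the number of unstable eigenvalues obeys an explicit linear law in $L$, and the number of Hopf points grows at least linearly. For the published parameter values and large $L$ there are more than $0.289\,L$ Hopf points, counted with multiplicity.

## I. INTRODUCTION

A plate pulled through a floating surfactant monolayer can emerge covered with regular stripes of two different phases. This is one of many ways in which a moving contact line structures a deposit [1]. The process has been described by a hydrodynamic long-wave model [2] and by a reduced Cahn-Hilliard equation with advection and a space-dependent tilt [3].

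Köpf and Thiele [4] computed the bifurcation diagram of the reduced model as a function of the plate velocity $V$. A snaking branch joins the steady states of fast and slow transfer, and time-periodic branches span it like the strings of a harp. They found 12 folds at $L=50$, and 26 folds and 26 Hopf bifurcations at $L=100$. Each turn of the snake adds a bump to the profile until the domain is full. They concluded that new turns and new periodic branches can be generated at arbitrary system sizes. Other computations have treated prestructured substrates, periodic forcing and two dimensions [5].

Rigorous work has not reached this regime. For modified boundary conditions, Bonacini, Davoli and Morandotti [6] proved well-posedness and, for small $V$, the existence of an attractor. Morandotti, Rybka and Wheeler [7] proved convergence to steady states for generic $L$ and $V$ below an $L$-dependent threshold. Closest to the present work, Goh and Scheel [8] proved a Hopf theorem for Cahn-Hilliard fronts. It assumes the front and its eigenvalue crossing, and they verified the first crossing for a constant state in a piecewise constant medium. It is also known that eigenvalues on long domains accumulate on the absolute spectrum [9], which suggests sequences of Hopf bifurcations [10]. To use this idea here, one needs global control of the nonlinear steady states.

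We obtain such control for the equation and boundary conditions of Ref. [4]. The branch that starts at fast transfer reaches $V=0$ and consists of uniformly localised profiles, so its bumps cannot fill a long domain (Theorem 1). Generically, its number of folds stays bounded (Theorem 2). We then determine the number of unstable eigenvalues to leading order in $L$ (Theorem 3) and deduce a linear lower bound for the number of Hopf points (Theorem 4). The extrapolation in Ref. [4] is thus confirmed for the Hopf bifurcations and corrected for the snake.

Section II introduces the model and the tools, Section III contains the results with their proofs, and Section IV compares them with the computations and states their limits.

## II. MODEL AND ANALYTICAL TREATMENT

### A. Evolution equation

The concentration $c(x,t)$ on $0<x<L$ obeys

$$\partial_tc=-\partial_x^2(\partial_x^2c+c-c^3)-V\partial_xc-g'(x),\tag{1}$$

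$$c(0)=c_0,\qquad c''(0)=c'(L)=c''(L)=0.\tag{2}$$

Here $g=-\mu\zeta'$, where $\mu\zeta(x)$ is the tilt of the double-well potential. In Ref. [4],

$$g=\frac{\mu}{2l_s}\operatorname{sech}^2\frac{x-x_s}{l_s},\qquad \mu=0.5,\quad x_s=10,\quad l_s=2,\quad c_0=-0.9.\tag{3}$$

We allow any $g$ in the Banach space $\mathcal G$ of $C^1$ functions with $\sup_{x\ge0}e^{\gamma_0x}(|g|+|g'|)<\infty$, for a fixed $\gamma_0>0$.

The eigenvalue problem at a steady state is

$$\lambda\phi=-\phi''''-(a\phi)''-V\phi',\qquad a=1-3c^2,\tag{4}$$

with the homogeneous form of (2). We write $n$ for the number of eigenvalues with $\operatorname{Re}\lambda>0$, counted with algebraic multiplicity. A state is *nondegenerate* if $0$ is not an eigenvalue. Throughout, $\|\cdot\|$ is the $L^2$ norm, and constants $C$ do not depend on $L$.

### B. Parameter range

Let $m$ be the downstream concentration and $\alpha=1-3m^2$. For $r\ge r_*=5+2\sqrt7$ put

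$$v(r)=\frac{2\sqrt3\,(r^2+2r+9)}{[(r-7)(r+3)]^{3/2}},\qquad d(r)=\frac{r^2-10r-3}{4(r-7)(r+3)}.\tag{5}$$

Since $(\log v)'<2/(r+1)-3/(r-2)<0$, the function $v$ decreases from $v_*=v(r_*)\approx1.622$ to $0$. The value $v_*$ is the known linear spreading speed [11,12]. The derivative $d'$ is a positive multiple of $r^2-6r+33$, so $d$ increases from $0$ to $1/4$. Define

$$\delta_*(m,V)=\sqrt{\alpha\,d(r)},\qquad\text{where } v(r)=V\alpha^{-3/2},\tag{6}$$

if $\alpha>0$ and $0<V<v_*\alpha^{3/2}$, and set $\delta_*=0$ otherwise.

We always assume that the parameters are *admissible*, meaning

$$c_0<-\sqrt{2/3},\qquad h:=c_0^3-c_0+\int_0^\infty g>\frac{2}{3\sqrt3},\qquad \bar V:=\frac{\|g\|^2}{c_0^2(3c_0^2-2)}<v_*.\tag{7}$$

The equation $m^3-m=h$ then has a single real root $m_0$, and $m_0>2/\sqrt3$.

The values (3) are admissible: they give $h>0.67$, $\|g\|^2\le\mu^2/(3l_s)=1/24$ and $\bar V<0.12$. As $v(37)=0.121$ and $d(37)=0.2075$, they also give

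$$\tfrac2\pi\,\delta_*(0,\bar V)>\tfrac2\pi\sqrt{0.2075}>0.289.\tag{8}$$

### C. Analytical approach

We first study steady states on the half-line and then treat a large finite $L$ as a perturbation. Besides standard analysis, we use three published results.

**(T1) Analytic curves** [13]. Let $F(z,V)$ be a real-analytic map between Banach spaces, with $V\in\mathbb R$ and $D_zF$ Fredholm of index zero. Call a zero nondegenerate if $D_zF$ is invertible there. Near each of its points, the closure of the set of nondegenerate zeros consists of that point and a finite, even number of disjoint arcs of nondegenerate zeros ending at it.

**(T2) Subharmonic functions** [14]. A sequence of subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$.

**(T3) Hopf bifurcation** [15]. In a smooth one-parameter family of ODEs, consider an equilibrium without a zero eigenvalue. Suppose the continued equilibria are hyperbolic on both sides of it, with different numbers of unstable eigenvalues. Then nonconstant periodic orbits bifurcate from it.

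Result (T3) applies to (1) by centre manifold reduction [16]. Indeed, the boundary conditions are Birkhoff regular [17], so $\partial_x^4$ is sectorial with compact resolvent, and the nonlinearity is smooth from $H^2$ to $L^2$.

## III. RESULTS

### A. Steady profiles on the half-line

A *front* is a solution $c=m+u$ on $[0,\infty)$, with $V\ge0$, of the once-integrated steady equation

$$u'''+(1-3c^2)u'+Vu+g=0,\qquad c(0)=c_0,\quad c''(0)=0,\tag{9}$$

such that $u,u',u''\to0$ at infinity. The limit $m$ is one of the unknowns.

Cahn-Hilliard travelling-wave equations are known to be gradient-like [8,11]. We use this property in the form

$$H=\tfrac12u'^2-uu''+B(m,c),\qquad B(m,c)=\tfrac14(c-m)^2\,[(m+c)^2+2c^2-2].$$

Since $\partial_cB=(3c^2-1)u$, Eq. (9) gives $H'=Vu^2+gu$. Hence

$$H(x)=-\int_x^\infty(Vu^2+gu).\tag{10}$$

**Lemma 1.** *All fronts satisfy $|m|+\|u\|_\infty+V\|u\|^2\le C$, with $C$ independent of $V$. A front with $m=0$ has $V\le\bar V$.*

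*Proof.* At a maximum of $|u|$ we have $uu''\le0$. This includes a maximum at $x=0$, where $u''=0$. At that point $B\le H\le\|g\|_{L^1}|u|$. The Cauchy-Schwarz inequality gives $u^2\le3[(m+c)^2+2c^2]$, so

$$|u|\,(u^2/3-2)\le4\|g\|_{L^1}.$$

This bounds $\|u\|_\infty$ and $m=c_0-u(0)$. At $x=0$, Eq. (10) gives

$$B(m,c_0)+V\|u\|^2\le-\int_0^\infty gu,$$

which bounds $V\|u\|^2$. For $V>0$ it also gives $B(m,c_0)\le\|g\|^2/(4V)$. The last claim follows because $4B(0,c_0)=c_0^2(3c_0^2-2)$. ∎

For $V>0$, and for $V=0$ with $\alpha<0$, let $\sigma$ be the positive root of $\sigma^3+\alpha\sigma=V$. This root is simple. With $\beta=\sigma^2+\alpha\ge0$,

$$\nu^3+\alpha\nu+V=(\nu+\sigma)(\nu^2-\sigma\nu+\beta).$$

For $V>0$ the limiting equilibrium of (9) is therefore hyperbolic, with the single stable eigenvalue $-\sigma$. For $V=0$, one more integration gives $m=m_0$ and a second-order equation with a hyperbolic saddle of rate $\sigma$. Thus each individual $u$ decays, with its derivatives, at any rate below $\min(\sigma,\gamma_0)$.

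Put $R=3mu^2+u^3$ and $q=u''-\sigma u'+\beta u-R$. Then (9) becomes

$$q'+\sigma q=-\sigma R-g,\qquad u(x)=\int_x^\infty K(y-x)\,(R+q)(y)\,dy,\tag{11}$$

where $K''+\sigma K'+\beta K=0$, $K(0)=0$ and $K'(0)=1$. Both $K'^2+\beta K^2$ and $(K'+\sigma K)^2+\beta K^2$ are nonincreasing, so $|K|\le2/\sigma$.

The next lemma is the central estimate. It shows that no part of a profile can escape downstream, even as $V\to0$.

**Lemma 2.** *Fix $V_+>0$. There is $\sigma_0>0$ such that all fronts with $V\le V_+$ satisfy*

$$\sigma\ge\sigma_0,\qquad |u(x)|\le Ce^{-\gamma x},\qquad \gamma:=\tfrac13\min(\sigma_0,\gamma_0).$$

*The constants are uniform for $g$ in a neighbourhood in $\mathcal G$.*

*Proof.* Take any sequence of fronts, allowing $g_j\to g$, with $V_j\to V$ and $m_j\to m$. It suffices to prove the bounds along a subsequence.

By (9) and Lemma 1, $\|u_j'''\|_\infty\le C(1+\|u_j'\|_\infty)$. Interpolation then bounds $u_j$ in $C^3$, and hence in $C^4$. So for any $x_j\to\infty$ the translates $u_j(x_j+\cdot)$ have local limits $\tilde u$. Each limit is a bounded solution on $\mathbb R$ of the equation with $g=0$, and its function $\tilde H$ is nonpositive by (10).

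We claim that for every small $\epsilon>0$ there is an $X$ such that $|u_j|\le\epsilon$ on $[X,\infty)$ for all large $j$.

*Case $V>0$.* By Lemma 1 and Fatou's lemma, $\tilde u\in L^2(\mathbb R)$. Hence $\tilde u,\tilde u',\tilde u''$ vanish at both infinities, and

$$V\|\tilde u\|^2=\tilde H(\infty)-\tilde H(-\infty)=0.$$

Every limit is zero, which proves the claim.

*Case $V=0$.* If $\tilde h>2/(3\sqrt3)$, the right-hand side of $c''=c^3-c-\tilde h$ is negative below its only zero and positive above it. Considering the supremum and infimum shows that this zero is the only bounded solution on $\mathbb R$.

A subsequence of $c_j$ converges locally to a bounded solution of $c''=c^3-c-h+\int_x^\infty g$. The observation just made, applied to limits of its translates, gives $(c,c',c'')\to(m_0,0,0)$. In the inequality $H_j(x)\le C\int_x^\infty|g_j|$, let first $j\to\infty$ and then $x\to\infty$. This yields $B(m,m_0)\le0$. But $B(m,c)>0$ whenever $c>1$ and $c\ne m$. Therefore $m=m_0$.

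Take $\epsilon<m_0-2/\sqrt3$ and choose $X$ with $|c-m_0|<\epsilon/2$ on $[X,\infty)$. If the claim fails, let $x_j$ be the first point beyond $X$ where $|u_j|=\epsilon$. Then $x_j\to\infty$.

The limit $\tilde c=m_0+\tilde u$ solves $\tilde c''=\tilde c^3-\tilde c-\tilde h$ for some constant $\tilde h$. It satisfies $|\tilde u|\le\epsilon$ for $x\le0$, with equality at $0$. Averaging its equation over $x\le0$ gives $\tilde h>2/(3\sqrt3)$. Hence $\tilde c\equiv m_0\pm\epsilon>1$, and $\tilde H=B(m_0,\tilde c)>0$. This contradiction proves the claim.

In both cases $\sigma(m_j,V_j)$ has a positive limit, which gives $\sigma_0$. Now let $M_j=\sup_{x\ge X}e^{\gamma x}|u_j|$, which is finite. On $[X,\infty)$ we have $|R_j|\le C\epsilon|u_j|$. Equation (11) then gives $M_j\le C_X+C\epsilon M_j$, with the last constant independent of $X$. Choosing $\epsilon$ small bounds $M_j$. ∎

**Lemma 3.** *Consider nontrivial solutions of (4), with a general real coefficient $a$ and $\operatorname{Re}\lambda\ge0$. The case $L=\infty$ is allowed if the derivatives of $\phi$ decay exponentially.*

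*(a) $|\lambda|$ is bounded in terms of $V$, $\|a\|_\infty$ and $\|x^{1/2}a'\|$ alone.*

*(b) There is no such solution if $V\ge2$, $a\le-1$ and $\|(1+x)^{3/2}a'\|<1/2$.*

*(c) For large $V$ there is at most one front, and it satisfies the hypotheses of (b) with strict inequalities.*

*Proof.* Multiply (4) by $-\bar\phi''$ and integrate. The boundary conditions give

$$\lambda\|\phi'\|^2=-\|\phi'''\|^2-\int(a\phi)'\bar\phi'''+V\int\phi'\bar\phi''.\tag{12}$$

(a) Normalise $\|\phi'\|=1$ and put $t=\|\phi'''\|$. Then $|\phi|\le x^{1/2}$ and $\|\phi''\|^2\le t$, so $|\lambda+t^2|\le C(t+t^{1/2})$. This bounds first $t$ and then $\lambda$.

(b) The real part of the right-hand side of (12) is

$$-\|\phi'''\|^2+\int a|\phi''|^2-\tfrac V2|\phi'(0)|^2+\operatorname{Re}\int a'(\phi'\bar\phi''-\phi\bar\phi''').$$

Let $N^2=\|\phi'''\|^2+\|\phi''\|^2+|\phi'(0)|^2$. Both $|\phi|$ and $|\phi'|$ are at most $(1+x)^{3/2}N$. The displayed expression is therefore negative unless $N=0$, in which case $\phi=0$.

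(c) As $V\to\infty$, Lemma 1 gives $\|u\|\to0$. Multiplying (9) by $u'$ gives

$$\|u''\|^2+3\|cu'\|^2+\tfrac V2u(0)^2=\|u'\|^2+\int gu'.$$

With the half-line inequality $\|u'\|^2\le2\|u\|\|u''\|$, this shows $\|u\|_{H^2}\to0$. Hence $a\to1-3c_0^2<-1$ uniformly, $\sigma\to\infty$ and $q(0)=o(\sigma^2)$.

For large $\sigma$ we have $|K(y)|\le C\sigma^{-1}e^{-\sigma y/2}$. By (11), the quantity $M=\sup e^{\gamma_0x/2}|u|$ satisfies $M\le C\sigma^{-2}(|q(0)|+1+M)$, so $M\to0$. One integration by parts then gives $\|(1+x)^{3/2}u'\|\to0$. Thus (b) applies.

The difference of two fronts solves (4) with $\lambda=0$ and $a=1-c_1^2-c_1c_2-c_2^2$. Part (b) applies to this coefficient as well, so the fronts coincide. ∎

From now on $V_+$ is any fixed velocity large enough for (c).

### B. Saturation of the snake at large $L$

We now write the finite and infinite problems as equations in one space. Let $C_\gamma$ consist of the continuous functions with $e^{\gamma x}u\to0$, with the weighted supremum norm. For $z=(u,m,b)\in C_\gamma\times\mathbb R^2$ and $L\le\infty$ define

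$$q(x)=be^{-\sigma x}-\int_0^xe^{-\sigma(x-y)}(\sigma R+g)(y)\,dy,$$

$$S_L(x)=\int_x^LK(y-x)\,[R(y)+q(y)-q(L)]\,dy\quad(x<L),\qquad S_L(x)=0\quad(x\ge L),$$

$$F_L(z,V)=\big(u-S_L,\ \ m+S_L(0)-c_0,\ \ S_L''(0)\big).\tag{13}$$

By (11), the zeros of $F_\infty$ are the fronts. For finite $L$, a zero has $u(L)=u'(L)=u''(L)=0$, and the left-hand side of (9) equals the constant $-\sigma q(L)$ on $[0,L]$. So $c=m+u$ is a steady state of (1), (2).

Conversely, given a steady state, put $m=c(L)$ and let $J$ be the constant value of the left-hand side of (9). Then $q=u''-\sigma u'+\beta u-R-J/\sigma$ and $b=q(0)$ give the unique corresponding zero. Linearising this correspondence identifies $\ker D_zF_L$ with the solutions of (4) at $\lambda=0$.

Let $(m,V)$ range over a small complex neighbourhood of the compact set on which $|m|\le C$, $0\le V\le V_+$ and $\sigma\ge\sigma_0$. There $\operatorname{Re}\sigma>5\gamma/2$, and $K,K',K''$ are $O(e^{\gamma y/2})$. For bounded $z$, the functions $R,q,S_L,S_L'$ are $O(e^{-2\gamma x})$, uniformly in $L$. Hence $F_L$ is analytic and is a compact perturbation of the identity. Estimating the term $q(L)$ and the integral over $y>L$ gives

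$$\sup_xe^{\gamma x}\,|\partial_x^i(S_L-S_\infty)|\le Ce^{-\gamma L},\qquad i=0,1,2.\tag{14}$$

By Cauchy's estimates, the derivatives of $F_L$ converge at the same rate.

By Lemma 2, the set $Z_\infty$ of fronts with $0\le V\le V_+$ is bounded, and therefore compact. It contains a front at $V_+$. To see this, replace $g$ by $tg$ with $0\le t\le1$. Lemmas 1 and 3, and the case $V>0$ of Lemma 2, hold uniformly in $t$. The set of $t$ admitting a front at $V_+$ is thus closed, and it is open by nondegeneracy. It contains $t=0$, where $c\equiv c_0$, so it contains $t=1$.

Fix a small closed bounded neighbourhood $\mathcal N$ of $Z_\infty$ within $\{0\le V\le V_+\}$, and let $Z_L$ be the zero set of $F_L$ in $\mathcal N$.

**Theorem 1.** *For large $L$, the set $Z_L$ is compact and is a union of connected components of the set of all steady states with $0\le V\le V_+$. It contains exactly one state at $V_+$, which is linearly stable. The component $\Gamma_L$ of this state contains a path to $V=0$. Every state in $Z_L$ satisfies*

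$$|c(x)-c(L)|+|c'(x)|+|c''(x)|\le Ce^{-\gamma x}.\tag{15}$$

*Proof.* By (14) and compactness, every sequence of points of $Z_L$ with $L\to\infty$ has a subsequence converging to a front. For large $L$, the compact set $Z_L$ therefore lies in the relative interior of $\mathcal N$. So it is both open and closed among all steady states.

The bound (15) follows from $u=S_L$. Uniqueness and stability at $V_+$ follow from Lemma 3, Eq. (14) and the implicit function theorem.

By (T1) and compactness, the closure of the nondegenerate states in $Z_L$ is a finite graph. Its vertices in $0<V<V_+$ have even degree, and its only vertex at $V_+$ has degree one. The same component of the graph must contain a second vertex of odd degree, and this lies at $V=0$. ∎

The graph argument also applies to $L=\infty$. It gives a simple path $\mathcal C\subset Z_\infty$ from $V_+$ to $0$ that is nondegenerate except at finitely many points. Along $\mathcal C$, the value of $m$ runs from below $-\sqrt{2/3}$ to $m_0$.

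Estimate (15) gives $\int_0^L|c'|\le C$. A profile on $\Gamma_L$ thus has at most $C/\epsilon$ bumps of height $\epsilon$, and it is $\epsilon$-flat beyond $x=\gamma^{-1}\log(C/\epsilon)$. In particular, for the parameters (3), the filling of the domain seen in Ref. [4] must stop as $L$ grows.

To count folds, call $g$ *regular* if $D_{(z,V)}F_\infty$ is onto at every front and the fronts at $V=0$ are nondegenerate. This says that the half-line diagram has no singular points, such as crossing branches, and no fold exactly at $V=0$.

**Theorem 2.** *For each $c_0$, the regular profiles are open and dense among the admissible ones. If $g$ is regular and $L$ is large, then $\Gamma_L$ is an analytic arc whose number of degenerate states, and hence of folds, is bounded independently of $L$.*

*If, in addition, all degenerate points of $\mathcal C$ are quadratic folds, then $\Gamma_L$ has exactly as many folds as $\mathcal C$. Their velocities converge at the rate $O(e^{-\gamma L})$.*

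*Proof.* Openness follows from the uniformity in Lemma 2.

For density, we show that $D_{(z,g)}F_\infty$ is onto at every front. Let $f,w\in C_c^\infty[0,\infty)$ be arbitrary. Denoting variations by dots, take $\dot m=0$, $\dot u=f+w$ and

$$\dot R=(6mu+3u^2)\dot u,\quad \dot q=w''-\sigma w'+\beta w-\dot R,\quad \dot b=\dot q(0),\quad \dot g=-\dot q'-\sigma\dot q-\sigma\dot R.$$

Then $\dot S_\infty=w$ and $\dot F_\infty=(f,w(0),w''(0))$, so the range is dense. It also contains the range of $D_zF_\infty$, which is closed and of finite codimension. Hence it is the whole space.

By compactness, finitely many directions $\dot g$ suffice on all of $Z_\infty$. Apply Sard's theorem in this finite-dimensional family, once with $V$ free and once at $V=0$. It shows that almost every small perturbation in the family is regular.

For regular $g$, the set $Z_\infty$ is a compact analytic one-manifold with boundary at $V=0$ and $V=V_+$, and $\mathcal C$ is one of its components. Cover $\mathcal C$ by finitely many charts, using a linear functional $s$ of $(z,V)$ as coordinate in each. By (14) and the implicit function theorem, $\Gamma_L$ is given in each chart by functions $(z_L(s),V_L(s))$. They are holomorphic on a fixed disc and converge there at the rate $O(e^{-\gamma L})$.

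The degenerate states are the real zeros of $V_L'$. The analytic function $V_\infty$ is nonconstant on $\mathcal C$, so $V_\infty'$ has finitely many zeros, each of finite order. By Hurwitz's theorem, the sum of these orders bounds the number of degenerate states for large $L$. A simple real zero persists as a simple zero, stays real by conjugation symmetry, and moves by $O(e^{-\gamma L})$. ∎

### C. Growth of the harp with increasing domain size $L$

Far downstream, the modes $e^{\nu x}$ of (4) satisfy

$$\nu^4+\alpha\nu^2+V\nu+\lambda=0.\tag{16}$$

Order the roots by increasing real part. The absolute spectrum [9] is the closed set $\Sigma=\{\lambda:\operatorname{Re}\nu_2=\operatorname{Re}\nu_3\}$. On $\Sigma$, write the two middle roots as $\xi\pm i\delta$ with $\delta\ge0$.

**Lemma 4.** *For $V>0$, the real part of the set $\Sigma$, that is $\Sigma\cap\mathbb R$, lies in $(-\infty,0)$. The rest of $\Sigma$ is empty or consists of two conjugate arcs. Each arc starts at $\delta=0$, satisfies $d\operatorname{Re}\lambda/d\delta<0$ for $\delta>0$, and ends on the negative real axis. The arcs enter $\operatorname{Re}\lambda>0$ exactly when $\delta_*>0$, and they then cross the imaginary axis at $\delta=\delta_*$. For $V=0$ and $\alpha<0$, we have $\Sigma\subset(-\infty,0]$.*

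*Proof.* For $\lambda>0$, Eq. (16) has no imaginary root. So two roots lie on each side of the imaginary axis, as they do for large $\lambda$. For $\lambda=0$ and $V>0$, we have $\nu_2=0<\operatorname{Re}\nu_3$. This proves the claims about real $\lambda$.

Comparing coefficients shows that (16) has the factor $(\nu-\xi)^2+\delta^2$ exactly when

$$\xi^3+(\alpha/2-\delta^2)\xi+V/4=0,\qquad \lambda=(\xi^2+\delta^2)(3\xi^2-\delta^2+\alpha).\tag{17}$$

The other two roots are then $-\xi\pm\sqrt{\delta^2-\alpha-2\xi^2}$. A real $\xi$ gives a real $\lambda$, and $\xi$ is always real if $V=0$ and $\alpha<0$.

For $V>0$ and $\xi=\rho+ik$ with $k\neq0$, the third root of the cubic is $-2\rho$. Hence $\rho>0$ and

$$k^2=\frac V{8\rho}-\rho^2,\qquad \delta^2=\frac\alpha2+4\rho^2-\frac V{8\rho}.\tag{18}$$

With $\Delta=k^2-\delta^2$, Eq. (17) becomes

$$\lambda=(\Delta-\rho^2)(\Delta+3\rho^2)-12\rho^2k^2-8i\rho k\Delta.\tag{19}$$

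The other roots have real parts $-\rho\pm p$, where $p>0$ solves $p^2-4\rho^2k^2/p^2=4\rho^2-\delta^2$. The left-hand side increases with $p$ and equals $4\rho^2-k^2$ at $p=2\rho$. So $\xi\pm i\delta$ is the middle pair exactly when $\Delta\ge0$, and it is strictly separated from the other roots when $\Delta>0$.

By (18), $\delta^2$ increases with $\rho$ and $\Delta$ decreases. The conditions $\delta^2\ge0$ and $\Delta>0$ therefore define an interval of $\rho$, possibly empty. On it,

$$\rho\,\frac{d\operatorname{Re}\lambda}{d\rho}=-4\Delta(k^2+5\rho^2)-16\rho^2k^2<0.$$

At the end $\Delta=0$, the value of $\lambda$ is real and negative.

Finally, put $r=\Delta/\rho^2>0$. By (18) and (19), the condition $\operatorname{Re}\lambda=0$ is equivalent to

$$\frac{\delta^2}{\rho^2}=\frac{r^2-10r-3}{12},\qquad \frac{\alpha}{\rho^2}=\frac{(r-7)(r+3)}3,\qquad \frac V{\rho^3}=\frac23(r^2+2r+9).$$

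The first equation requires $r\ge r_*$. Eliminating $\rho$ gives (5) and (6). ∎

**Theorem 3.** *Uniformly on $Z_L$, as $L\to\infty$,*

$$n=\frac2\pi\,\delta_*\big(c(L),V\big)\,L+o(L).\tag{20}$$

*Proof.* It suffices to treat a sequence of states converging to a front, since $\delta_*$ is continuous at every front.

*Step 1: reduction to constant coefficients.* Write (4) as $Y'=(A+P(x))Y$ for $Y=(\phi,\phi',\phi'',\phi''')$, where $A$ is the companion matrix of (16). Extend $P$ by zero beyond $L$. Then $|P|\le Ce^{-\gamma x}$, and $P$ converges in this weighted norm.

We use the conjugation argument of Ref. [18]. Choose $\gamma'\in(0,\gamma)$ such that no eigenvalue of $\operatorname{ad}A=[A,\cdot\,]$ has real part $-\gamma'$. On $[X,\infty)$ with weight $e^{\gamma'x}$, the operator $\partial_x-\operatorname{ad}A$ has a right inverse bounded independently of $X$. For large $X$, a Neumann series solves

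$$T'=[A,T]+PT,\qquad T=I+O(e^{-\gamma'x}).$$

The solution extends to $x=0$, is invertible, and is locally analytic in $(A,P)$. The transfer matrix over $[0,L]$ is then $T(L)e^{AL}T(0)^{-1}$.

Let $E_L(\lambda)$ be the determinant of the map $(\phi'(0),\phi'''(0))\mapsto(\phi'(L),\phi''(L))$, acting on solutions with $\phi(0)=\phi''(0)=0$. It is entire, and its zeros are the eigenvalues with their algebraic multiplicities [17]. On the second exterior power,

$$E_L=\langle\ell_L,\ e^{LA^{(2)}}w_L\rangle.\tag{21}$$

Here $\ell_L$ and $w_L$ converge, and $A^{(2)}$ has the eigenvalues $\nu_i+\nu_j$ for $i<j$.

*Step 2: the limit away from $\Sigma$.* Off $\Sigma$, the eigenvalue $\nu_3+\nu_4$ is simple and dominant. Hence $e^{-L(\nu_3+\nu_4)}E_L$ converges locally uniformly to an analytic function $D$.

The dominant spectral projection has rank one, so $D$ is a product of one factor from each boundary. The right factor vanishes only if $\nu_3\nu_4=0$. The left factor vanishes only if a nontrivial half-line solution belonging to the modes $\nu_1,\nu_2$ satisfies the conditions at $x=0$. For large positive $\lambda$ such a solution decays, and Lemma 3(a) excludes it.

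By Lemma 4, the set $\{\operatorname{Re}\lambda>-\epsilon\}\setminus\Sigma$ is connected for small $\epsilon$. So the zeros of $D$ in this set are isolated.

*Step 3: counting.* We use the potential-theoretic method familiar from banded Toeplitz matrices [19]. The functions $L^{-1}\log|E_L|$ are subharmonic and, by Gronwall's inequality, locally uniformly bounded above. By Step 2 they converge almost everywhere in $\operatorname{Re}\lambda>-\epsilon$ to $U=\operatorname{Re}(\nu_3+\nu_4)$. By (T2) they converge in $L^1_{\rm loc}$.

Taking Laplacians shows that the eigenvalue counting measures, divided by $L$, converge to $\nabla^2U/2\pi$. This measure is supported on $\Sigma$. It has no atoms because $U$ is continuous.

Near an interior point of an arc, $\xi$ and $\delta$ extend holomorphically in $\lambda$, and

$$U=\operatorname{Re}(\nu_4+\xi)+|\operatorname{Im}\delta|.$$

The measure on the arc is therefore $|d\delta|/\pi$. By Lemma 4, the right half-plane has mass $2\delta_*/\pi$ and the imaginary axis has mass zero. By Lemma 3(a), the unstable eigenvalues stay in a fixed disc. This proves (20). ∎

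Along an arc of nondegenerate states, the eigenvalues have Puiseux expansions in $V$, so $n$ is piecewise constant. We call a state on such an arc a *Hopf point* if the two one-sided limits of $n$ differ. The jump is caused by pairs of eigenvalues $\pm i\omega$ with $\omega\ne0$. The *multiplicity* of the point is half the size of the jump. Let $N_H(L)$ be the total multiplicity on $Z_L$.

**Theorem 4.** *For all admissible parameters the following hold.*

*(a) With $\operatorname{Var}_{\mathcal C}$ denoting total variation along $\mathcal C$,*

$$\liminf_{L\to\infty}\frac{N_H(L)}L\ \ge\ \frac1\pi\operatorname{Var}_{\mathcal C}\delta_*\ \ge\ \frac2\pi\,\delta_*(0,\bar V)>0.\tag{22}$$

*For the parameters (3), this gives $N_H(L)>0.289\,L$ for large $L$.*

*(b) For some $\kappa>0$ and all large $L$, there are at least $\kappa L$ distinct Hopf points.*

*(c) If $g$ is regular, both bounds hold on $\Gamma_L$ itself, and nonconstant time-periodic solutions of (1), (2) bifurcate from every Hopf point of $\Gamma_L$.*

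*Proof.* (a) Remove small neighbourhoods of the finitely many degenerate points of $\mathcal C$. By continuity, the variation of $\delta_*$ on the remaining compact arcs approaches the full variation as the neighbourhoods shrink. For large $L$ these arcs persist as disjoint arcs of nondegenerate states in $Z_L$.

Between two points of one such arc, (20) forces Hopf points of total multiplicity at least $L/\pi$ times the absolute change in $\delta_*$, up to $o(L)$. Summing over a partition and taking the supremum over partitions gives the first inequality.

At both ends of $\mathcal C$ we have $\alpha<0$, so $\delta_*=0$. In between, $m$ passes through $0$. There $0<V\le\bar V$ by Lemma 1, so $\delta_*\ge\delta_*(0,\bar V)$. This gives the second inequality, and (8) gives the numerical value.

(b) Choose a nondegenerate piece of $\mathcal C$, parametrised by $V$ in a compact interval, on which $\delta_*$ is positive and strictly monotone. By the argument in (a), it suffices to bound the number of imaginary eigenvalues, uniformly in $L$ and $V$, on some subinterval.

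Let $\pm i\omega_*(V)$ be the points where $\Sigma$ meets the imaginary axis. Away from them, Hurwitz's theorem applied to $D$ gives a uniform bound.

Near $i\omega_*$, exactly two exponents dominate in (21). Moreover, the states differ from the fronts by $O(e^{-\gamma L})$. On a small enough neighbourhood in $(\lambda,V)$, and for some $\epsilon>0$, we therefore have

$$e^{-L(\nu_4+\xi)}E_L=G_+e^{iL\delta}+G_-e^{-iL\delta}+O(e^{-\epsilon L}).\tag{23}$$

The functions $G_\pm$ are analytic in $(\lambda,V)$ and independent of $L$. Each equals $D$ on one side of $\Sigma$, so neither vanishes identically. After passing to a subinterval and a smaller neighbourhood, $G_\pm$ is $(\lambda-i\omega_*)^{p_\pm}$ times a nonvanishing function, with integers $p_\pm\ge0$.

At a zero $\lambda=i(\omega_*+\eta)$ with $|\eta|\ge M/L$, the two main terms of (23) must balance:

$$(p_+-p_-)\log|\eta|-2L\operatorname{Im}\delta=O(1).$$

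The crossing in Lemma 4 is transversal, so $\partial_\eta\operatorname{Im}\delta\neq0$. For a large fixed $M$, the left-hand side thus has slope of magnitude at least a constant times $L$, on each of the ranges $\eta\ge M/L$ and $\eta\le-M/L$. All nearby imaginary zeros consequently lie in three intervals of length $O(1/L)$.

About the centre $\lambda_L$ of any such interval, put $\lambda=\lambda_L+\tau/L$ and divide (23) by

$$\max_\pm\ \big(|\lambda_L-i\omega_*|+1/L\big)^{p_\pm}\,\big|e^{\pm iL\delta(\lambda_L)}\big|.$$

This divisor is at least a fixed power of $1/L$, so the remainder still tends to zero. Along subsequences, the quotient converges locally uniformly to

$$Q_+(\tau)e^{i\chi\tau}+Q_-(\tau)e^{-i\chi\tau},$$

where $\chi=\lim\partial_\lambda\delta\ne0$ and the polynomials $Q_\pm$ are not both zero. The limit does not vanish identically, so Hurwitz's theorem bounds the number of zeros in each interval.

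(c) For regular $g$, the arcs used above lie on $\Gamma_L$. Let $\mathcal S\subset\Gamma_L$ be the set of states with two eigenvalues, possibly the same one, that sum to zero. By Lemma 3(a), such eigenvalues lie in a fixed disc.

Locally along $\Gamma_L$, choose a larger circle that avoids the spectrum. The product $\prod_{i,j}(\lambda_i+\lambda_j)$ over the enclosed eigenvalues is analytic along the arc and vanishes exactly on $\mathcal S$. So $\mathcal S$ is either finite or all of $\Gamma_L$. The state at $V_+$ is stable, so $\mathcal S$ is finite.

Every Hopf point therefore has hyperbolic states on both sides, and (T3) applies. ∎

## IV. DISCUSSION AND CONCLUSION

The two parts of the bifurcation diagram have different origins. The snake belongs to the meniscus. Identity (10) confines the steady stripes to a region whose size does not depend on $L$, and a longer domain only adds a flat tail. The growing number of Hopf points belongs to this tail. Its concentration must cross the spinodal region on the way from the expanded to the condensed phase, and Lemma 1 shows that the plate is then too slow to carry disturbances away. For regular profiles the ratio of folds to Hopf points on $\Gamma_L$ is $O(1/L)$. The joint creation of one pair of each, observed in Ref. [4], is thus a feature of moderate domain sizes.

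Our formulas are consistent with the published computations. For the parameters (3), Theorem 3 and the bound $\delta_*<1/2$ place the largest value of $n/L$ on $\Gamma_L$ asymptotically between $0.289$ and $1/\pi\approx0.318$. A single rise and fall of $n$ gives the same number of Hopf points per unit length. Reference [4] reports new Hopf pairs at $L\approx91$ and $L\approx97.5$, which is about $0.31$ points per unit length.

A heuristic estimate suggests why saturation was not seen there. Near $m=0$ one has $\sigma\approx V$. At $V\approx0.015$, where the computed branch has its smallest norm, the decay length $1/\sigma$ is about 67. This is comparable to the largest domain used.

The analysis has the following limits.

- Theorems 1, 3 and 4(a,b) hold for the exact parameters (3). The bound on folds and Theorem 4(c) require regularity. We have shown that it is open and dense, but have not verified it for (3).
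- The constants obtained by compactness, including the size at which saturation sets in, are not explicit.
- Equation (20) is an asymptotic equality, whereas (22) is a lower bound.
- We have not excluded further steady states disconnected from $Z_L$, and we have not followed the periodic branches to their global bifurcations.

The last question now takes a sharper form. In the regular case the number of Hopf bifurcations grows while the number of folds does not. The periodic branches therefore cannot each end at a fold of their own on $\Gamma_L$, and it remains to find out how they terminate.
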